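\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rdc}{Reduction}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Ru}{R_{\mathrm u}}
\newcommand{\Rb}{\bar R_{\mathrm u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sending a Message over a Gaussian Diamond Network\\ with Many Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the symmetric Gaussian diamond network, where a source broadcasts to $K$ relays and the relays reach the destination over a Gaussian multiple-access channel. Its capacity is a long-standing open problem. For large $K$ it has been known to within $1.8$ bits and to within a factor of $14$.

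We prove two new upper bounds and use them to close both gaps as $K\to\infty$. Let $P$ be the signal-to-noise ratio (SNR) at each relay and $Q$ the total SNR of the second hop. If $P=o(KQ)$ and $P\le K^{1/5}$, then uncoded (amplify-and-forward) relaying with time-sharing is asymptotically optimal: its rate differs from capacity by $o(1)$, and the ratio of the two tends to one. For fixed $P$ and $Q$ the capacity is $\frac12\log\frac{KPQ}{1+P+Q}+o(1)$, which can be half a bit below the cut-set bound. We also obtain the exact asymptotics of the minimum energy per bit.
\end{abstract}

\section{Introduction}

The Gaussian diamond, or parallel relay, network was introduced by Schein and Gallager \cite{SG,Schein}. Its capacity is unknown even for two identical relays. Gastpar and Vetterli \cite{GV} let the number of relays grow and found regimes in which uncoded relaying meets a cut-set bound. Niesen and Diggavi \cite{ND} approximated the capacity of the symmetric network uniformly in all parameters. To our knowledge theirs are the best such approximations. Both works rely on cut-set bounds. Stronger converses are known for the single-relay channel \cite{LO,EGN} and for diamond networks whose first hop consists of bit pipes \cite{BK}, but they do not give the many-relay limit.

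One step of our proof resembles the argument by which Lapidoth and Tinguely \cite{LT} proved uncoded transmission optimal for a Gaussian multiple-access channel with feedback. Their argument builds on the correlation trade-off of Ozarow \cite{Oz}. A scheme that beats uncoded transmission must make the channel inputs more correlated than uncoded transmission does. Too little power then remains in their uncorrelated parts, and these are the only parts from which an observer with side information can learn the rest of the source.

A similar trade-off holds for the relays. The observer is the destination, aided by a noisy copy of the source's codeword. If the relay signals are less correlated than under uncoded relaying, their sum is too weak. If they are more correlated, the observer learns too little about the fine details of the codeword. The main new step is to show that, for this observer, a large collection of arbitrary relays behaves like a linear one.

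We obtain upper bounds that hold for every $K$, and from them the capacity as $K\to\infty$ outside two transition regimes, which are described in Remark~\ref{rmk:scope}. We do not determine the capacity for finite $K$.

\section{Problem Statement}

\subsection{Setup}

There are $K\ge2$ relays and the blocklength is $n$. The source maps a message, uniform over $\lceil e^{nR}\rceil$ values, to a codeword $X\in\R^n$. Relay $j$ observes $Y_j$ and sends $X_j=f_j(Y_j)$, and the destination observes $Y$, where
\begin{equation}\label{eq:channel}
Y_j=aX+Z_j,\qquad Y=b\sum_{j=1}^K X_j+Z .
\end{equation}
The gains $a,b$ are nonzero. The noise vectors are independent of each other and of the message. Their components are independent zero-mean Gaussians, of variance $N_1$ at the relays and $N_2$ at the destination. The power constraints are
\begin{equation}\label{eq:power}
\E|X|^2\le nP_{\mathrm s},\qquad \sum_{j=1}^K\E|X_j|^2\le nP_{\mathrm r}.
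\end{equation}

We allow each $f_j\colon\R^n\to\R^n$ to be any measurable function of the whole block. The schemes we use need only strictly causal relays, each of power $P_{\mathrm r}/K$. Our results therefore also hold for the usual model, which imposes these two restrictions.

Logarithms are natural. We write $|U|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|U\|^2=\E|U|^2$.

\subsection{Achievability of Rates}

\begin{dfn}
A rate $R$ is \emph{achievable} if there is a sequence of codebooks, relay functions and decoders satisfying \eqref{eq:power} whose average error probability tends to zero as $n\to\infty$. The \emph{capacity} $C$ is the supremum of the achievable rates.
\end{dfn}

\subsection{Normalization}

\begin{rdc}
The capacity depends only on $K$ and on
\[
P=a^2P_{\mathrm s}/N_1,\qquad Q=b^2P_{\mathrm r}/N_2 .
\]
\end{rdc}

\begin{proof}
Divide $Y_j$ by $\sqrt{N_1}$ and $Y$ by $\sqrt{N_2}$, and absorb the gains into the inputs.
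\end{proof}

From now on $a=b=N_1=N_2=1$, the source has power $P>0$, and the relays have total power $Q>0$.

\subsection{Uncoded Relaying and a Concavity Property}

An uncoded relay sends its previous observation multiplied by $\sqrt{Q/(K(1+P))}$. The destination then sees a Gaussian channel, whose SNR and capacity are
\begin{equation}\label{eq:af}
S=\frac{KPQ}{1+P+Q},\qquad \Ru(P,Q)=\tfrac12\log(1+S).
\end{equation}
Let $\Rb$ be the least concave majorant of $\Ru$ on $[0,\infty)^2$. Being concave and nonnegative, it is nondecreasing in each argument.

\begin{rmk}\label{rmk:ts}
By time-sharing, $C\ge\Rb(P,Q)$. In particular, transmitting for a fraction $d\in(0,1]$ of the time, as in the bursty scheme of \cite{Schein,ND}, gives
\begin{equation}\label{eq:bursty}
\Rb(P,Q)\ge\frac d2\log\Big(1+\frac{KPQ}{d(d+P+Q)}\Big).
\end{equation}
\end{rmk}

Let $t^*\approx1.980$ be the maximizer of $\log(1+t^2)/(2t)$ and $c^*\approx0.4024$ the maximum. The least concave majorant of $\frac12\log(1+t^2)$ is
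\[
\Phi(t)=\begin{cases}c^*t,&0\le t\le t^*,\\ \frac12\log(1+t^2),&t\ge t^*.\end{cases}
\]
The function $\Phi(\sqrt{KPQ})$ is concave in $(P,Q)$ and majorizes $\Ru$. Hence
\begin{equation}\label{eq:Phi}
\Rb(P,Q)\le\Phi\big(\sqrt{KPQ}\big)\le c^*\sqrt{KPQ}.
\end{equation}

\section{Main Results}

\subsection{Necessary Conditions for Achievability of $R$}

The two elementary cuts give
\begin{equation}\label{eq:cuts}
C\le\tfrac12\log(1+KP),\qquad C\le\tfrac12\log(1+KQ).
\end{equation}
If $P\ge KQ$, the relays can decode and forward coherently, and the second bound is the capacity. For general parameters the following is known.

\begin{thm}[Niesen, Diggavi \cite{ND}]\label{thm:ND}
For causal relays of equal power, and for all $K$, $P$, $Q$, the capacity is determined by explicit expressions to within $1.8$ bits and to within a factor of $14$. The lower bounds are obtained by bursty uncoded relaying and the upper bounds from the cut-set bound.
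\end{thm}

Our upper bounds are as follows.

\begin{thm}\label{thm:upper}
Let $m$ be an integer with $2\le m\le K$, let $0<\eps\le\frac12$, and put
\[
\Delta=\frac{44\,KQ\log(1+m)}{\eps\,m^{5/4}} .
\]
Then
\begin{align}
C&\le\frac{\Rb(P,Q)}{1-\eps}+9mP+\Delta, \label{eq:U1}\\
C&\le\frac12\log\Big(S+\frac{1+16mP}{\eps}\Big)+2\eps+\Delta. \label{eq:U2}
\end{align}
\end{thm}

\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

\begin{rmk}
The parameter $m$ measures the quality of the side information given to the destination, and the terms in $mP$ pay for it. The term $\Delta$ pays for treating the relays as linear. Both can be made negligible together because the exponent $5/4$ exceeds one.
\end{rmk}

\subsection{Optimality of the Uncoded Scheme}

\begin{thm}\label{thm:main}
Let $K\to\infty$, and let $P$ and $Q$ depend on $K$ in any way such that
\begin{equation}\label{eq:hyp}
\frac{P}{KQ}\to0\qquad\text{and}\qquad P\le K^{1/5}.
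\end{equation}
Then
\[
C-\Rb(P,Q)\to0\qquad\text{and}\qquad \frac{C}{\Rb(P,Q)}\to1 .
\]
If in addition $KPQ\to\infty$, then $C-\Ru(P,Q)\to0$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

We give three special cases. The first is a fixed total relay power.

\begin{cor}\label{cor:fixed}
For fixed $P$ and $Q$,
\[
\lim_{K\to\infty}\Big(C-\frac12\log K\Big)=\frac12\log\frac{PQ}{1+P+Q}.
\]
\end{cor}

\begin{rmk}
This does not follow from the cut-set bound. Take $X$ Gaussian and independent of the relay inputs. Take the relay inputs jointly Gaussian, of power $Q/K$ and pairwise correlation $P/(1+P)$. The cut that places $k$ relays with the destination then has the value
\[
\frac12\log\Big(1+kP+\frac{(K-k)Q(1+KP)}{K(1+P)}\Big).
\]
For $Q=1+P$ this is at least $\frac12\log(1+KP)$ for every $k$. By Corollary~\ref{cor:fixed}, the capacity is asymptotically half a bit smaller.
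\end{rmk}

The second case is that of low rates, with neither hop dominating.

\begin{cor}\label{cor:low}
Suppose that $P=o(KQ)$, $Q=o(KP)$, and $KPQ$ is bounded. Then
\[
C=(1+o(1))\,\Phi\big(\sqrt{KPQ}\big).
\]
In particular, $C\sim c^*\sqrt{KPQ}$ if $KPQ\to0$.
\end{cor}

\begin{proof}
Put $t=\sqrt{KPQ}$. The hypotheses give $P=o(t)$ and $Q=o(t)$, so \eqref{eq:hyp} holds. With $d=\min\{1,t/t^*\}$, inequality \eqref{eq:bursty} gives $\Rb\ge(1-o(1))\Phi(t)$. Now use \eqref{eq:Phi} and Theorem~\ref{thm:main}.
\end{proof}

The third case concerns the total energy spent by the source and the relays.

\begin{cor}\label{cor:energy}
Fix $\alpha=a^2/N_1$ and $\beta=b^2/N_2$. As $K\to\infty$, the minimum energy per nat is
\[
\inf_{P_{\mathrm s},P_{\mathrm r}>0}\frac{P_{\mathrm s}+P_{\mathrm r}}{C}=\frac{2/c^*+o(1)}{\sqrt{K\alpha\beta}},\qquad 2/c^*\approx4.97 .
\]
\end{cor}

\begin{proof}
Take $m=\lceil K^{4/9}\rceil$ and $\eps=K^{-1/36}$ in \eqref{eq:U1}. Uniformly in the powers, $9mP+\Delta=o(\sqrt K)(P_{\mathrm s}+P_{\mathrm r})$. By \eqref{eq:Phi}, $\Rb\le\frac12c^*\sqrt{K\alpha\beta}\,(P_{\mathrm s}+P_{\mathrm r})$. This proves the lower bound. For the upper bound take $P_{\mathrm s}=P_{\mathrm r}=t^*/\sqrt{K\alpha\beta}$, for which $\Ru\to c^*t^*$.
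\end{proof}

\begin{rmk}\label{rmk:scope}
The first condition in \eqref{eq:hyp} cannot be dropped. If $P=KQ\to0$, then $C\sim P/2$, whereas $\Rb\le c^*P$. We leave open the transition to decoding relays, where $KQ/P$ exceeds one but stays bounded. The second condition in \eqref{eq:hyp} is used only when $P\to\infty$ with $Q/P$ bounded away from $0$ and $\infty$. We do not know whether it is needed there.
\end{rmk}

\section{Summary}

We studied the capacity of the symmetric Gaussian diamond network with $K$ relays. The results are:
\begin{itemize}
\item Two upper bounds that hold for all $K$ and for arbitrary relay functions (Theorem~\ref{thm:upper}).
\item The asymptotic optimality of time-shared uncoded relaying, in difference and in ratio, under \eqref{eq:hyp} (Theorem~\ref{thm:main}). For fixed SNRs,
\[
C=\frac12\log\frac{KPQ}{1+P+Q}+o(1).
\]
\item The exact constants for low rates and for the minimum energy (Corollaries~\ref{cor:low} and~\ref{cor:energy}).
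\end{itemize}

\appendix

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

By Fano's inequality it suffices to bound $I(X;Y)/n$ for every code. A \emph{standard} vector has the law $\mathcal N(0,I_n)$. Auxiliary noise vectors are independent of everything else unless stated otherwise.

We use the Hermite expansion $F=\sum_{\ell\ge0}F_\ell$ of a square-integrable function of a standard vector $Z$, where $F_\ell$ has degree $\ell$ (see \cite{Janson}). Let $Z=\sqrt\delta Z'+\sqrt{1-\delta}\,Z''$ with $Z',Z''$ independent and standard. By the addition formula for Hermite polynomials, $F_\ell$ splits into orthogonal components of degree $k$ in $Z'$ and degree $\ell-k$ in $Z''$, with squared norms
\begin{equation}\label{eq:binom}
\binom\ell k\delta^k(1-\delta)^{\ell-k}\|F_\ell\|^2,\qquad 0\le k\le\ell .
\end{equation}

The proof rests on two lemmas. The first says that a noisy sum of many independent terms reveals little about their average Gaussian input, except through their linear parts. It does not involve the dimension $n$.

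\begin{lm}\label{lm:sum}
Let $Z_1,\dots,Z_r,Z,Z^*$ be independent and standard, and let $\xi_j=\xi_j(Z_j)\in\R^n$ be square-integrable. For $\nu,s>0$ define
\[
W=\sum_{j=1}^r\xi_j+\sqrt\nu Z,\qquad \zeta=\frac1{\sqrt r}\sum_{j=1}^rZ_j,\qquad \zeta_s=\sqrt s\,\zeta+Z^*,
\]
\[
\mathcal V=\sum_{j=1}^r\|\xi_j-\E\xi_j\|^2,\qquad B=\frac1{\sqrt r}\sum_{j=1}^r\E[\xi_jZ_j\tp].
\]
Then
\[
I(\zeta_s;W)\le\frac{\log(1+s)}{\nu}\big(6\,r^{-1/4}\mathcal V+|B|^2\big).
\]
\end{lm}

\begin{proof}
See Section~\ref{sec:pf-sum}.
\end{proof}

The second lemma converts information about the noise into a bound on information about the codeword.

\begin{lm}\label{lm:rhc}
Let $X$ take finitely many values in $\R^n$. Let $V=X+\sqrt\tau Z$ and $T=X+\sqrt\delta Z'$, where $X,Z,Z'$ are independent, $Z,Z'$ are standard, and $0<\delta\le\tau/2$. Let $W$ be obtained from $V$ through a channel with a bounded positive density $p(w|v)$. Then
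\[
I(X;W|T)\le I(V;W|X).
\]
\end{lm}

\begin{proof}
See Section~\ref{sec:pf-rhc}.
\end{proof}

\subsection{Splitting the Channel Output}

Fix a code, and define
\[
v_j=\|X_j-\E[X_j|X]\|^2,\qquad q=\frac1n\sum_{j=1}^Kv_j\in[0,Q].
\]
Thus $q$ is the part of the relay power that is not determined by the codeword. For uncoded relays it equals $Q/(1+P)$.

Let $\delta=1/(8m)$. The side information is $T=(T_1,T_2)$, where $T_1$ and $T_2$ are copies of $X$ corrupted by independent $\mathcal N(0,\delta I_n)$ noises. With $Z''$ standard, define the matrices
\[
H_j(x)=\E[f_j(x+Z'')Z''{}\tp],\qquad
\tilde H_j(t)=\frac{\E[f_j(t+\sqrt{1-\delta}\,Z'')Z''{}\tp]}{\sqrt{1-\delta}} .
\]
The first is the linear response of relay $j$ at the codeword $x$. The second estimates it from the side information.

Fix a codeword $x$ and apply \eqref{eq:binom} to $F(z)=f_j(x+z)$. The component of degree one in $Z''$ is $\sqrt{1-\delta}\,\tilde H_j(x+\sqrt\delta Z')Z''$. Its part of degree zero in $Z'$ is $\sqrt{1-\delta}\,H_j(x)Z''$. Hence
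\[
\|\tilde H_j(x+\sqrt\delta Z')\|^2=\sum_{\ell\ge1}\ell\delta^{\ell-1}\|F_\ell\|^2,\qquad
\|\tilde H_j(x+\sqrt\delta Z')-H_j(x)\|^2=\sum_{\ell\ge2}\ell\delta^{\ell-1}\|F_\ell\|^2 .
\]
Averaging over the codeword gives
\[
\|H_j(X)\|^2\le v_j,\qquad \|\tilde H_j(T_1)\|^2\le v_j,\qquad \|\tilde H_j(T_1)-H_j(X)\|^2\le2\delta v_j .
\]
Put $A=K^{-1}\sum_j\tilde H_j(T_1)$ and $\bar H=K^{-1}\sum_jH_j(X)$. By convexity,
\begin{equation}\label{eq:A}
\|A\|^2\le\frac{nq}{K},\qquad \|A-\bar H\|^2\le\frac{nq}{4mK}.
\end{equation}

Write the destination's noise as $Z=Z_{\mathrm L}+Z_{\mathrm W}$, with independent white Gaussian parts of variances $1-\eps$ and $\eps$. Then $Y=L+W$, where
\[
L=A\sum_{j=1}^KY_j+Z_{\mathrm L},\qquad W=\sum_{j=1}^K\xi_j+Z_{\mathrm W},\qquad \xi_j=X_j-AY_j .
\]
Given $(X,T)$, the vector $\xi_j$ is a function of $Z_j$ alone, and
\begin{equation}\label{eq:lin}
\E[\xi_jZ_j\tp|X,T]=H_j(X)-A .
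\end{equation}
Let $\mathcal V_j$ be the trace of its conditional covariance. Then $\E\mathcal V_j\le2v_j+2\|A\|^2$, so that
\begin{equation}\label{eq:V}
\sum_j\E\mathcal V_j\le4nq .
\end{equation}

\subsection{The Nonlinear Part Is Negligible}

\begin{lm}\label{lm:neg}
$I(X;W|T)+I(L;W|X,T)\le n\Delta$.
\end{lm}

\begin{proof}
\emph{The first term.} Partition the relays into $k=\lfloor K/m\rfloor$ groups $G$, with sizes $m\le|G|<2m$. Put
\[
B_G=|G|^{-1/2}\sum_{j\in G}(H_j(X)-A).
\]
Choose the partition uniformly at random among those with the given sizes. Since this is sampling without replacement, the average of $\|\sum_{j\in G}(H_j(X)-\bar H)\|^2$ is at most $|G|\,nq/K$. By \eqref{eq:A}, some partition therefore satisfies
\begin{equation}\label{eq:BG}
\sum_G\|B_G\|^2\le\sum_G\Big(\frac{2nq}{K}+\frac{2|G|\,nq}{4mK}\Big)\le\frac{3nq}{m}.
\end{equation}
We fix such a partition.

Write $Z_{\mathrm W}=\sum_GZ_G$, with independent white Gaussian terms of variance $\eps/k$, and let $W_G=\sum_{j\in G}\xi_j+Z_G$. These vectors add up to $W$ and are independent given $(X,T)$. Hence
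\begin{equation}\label{eq:groups}
I(X;W|T)\le\sum_GI(X;W_G|T).
\end{equation}

Fix a group of size $r$, and let $\zeta=r^{-1/2}\sum_{j\in G}Z_j$. With a new standard vector $Z^*$, let
\[
U=\frac{\zeta+Z^*}{\sqrt2},\qquad U'=\frac{\zeta-Z^*}{\sqrt2},\qquad V=X+\frac{U}{\sqrt{2r}} .
\]
For $j\in G$,
\[
Y_j=V+\frac{U'}{\sqrt{2r}}+\Big(Z_j-\frac{\zeta}{\sqrt r}\Big).
\]
The last two terms, jointly over $j\in G$, are independent of $(X,T,U)$.

Condition on $T_1$, which fixes $A$. Then $W_G$ is the output of a channel with input $V$, and this channel has a bounded positive density because of $Z_G$. Its parameter in Lemma~\ref{lm:rhc} is $\tau=1/(2r)>2\delta$. That lemma, with $T_2$ as side information, gives
\[
I(X;W_G|T)\le I(U;W_G|X,T_1).
\]
We bound the right-hand side by Lemma~\ref{lm:sum} with $s=1$ and $\nu=\eps/k$. By \eqref{eq:lin}, the matrix $B$ of that lemma is $B_G$. Summing over the groups and using \eqref{eq:V}--\eqref{eq:groups},
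\begin{equation}\label{eq:first}
I(X;W|T)\le\frac{K\log2}{\eps m}\Big(\frac{24nq}{m^{1/4}}+\frac{3nq}{m}\Big)\le\frac{19\,Knq}{\eps m^{5/4}} .
\end{equation}

\emph{The second term.} Condition on $(X,T)$, and now let $\zeta=K^{-1/2}\sum_{j=1}^KZ_j$. Let $x_1\ge\dots\ge x_n$ be the eigenvalues of $KAA\tp/(1-\eps)$. By \eqref{eq:A},
\begin{equation}\label{eq:x}
\E\sum_ix_i\le\frac{nq}{1-\eps}.
\end{equation}
Since $L=KAX+\sqrt KA\zeta+Z_{\mathrm L}$, the vector $L$ is equivalent to observations of $n$ orthonormal coordinates of $\zeta$, in independent Gaussian noise, at the SNRs $x_1,\dots,x_n$.

The observations with $x_i\le m$ form a degraded version of $\sqrt m\,\zeta+Z^*$. We apply Lemma~\ref{lm:sum} to them, with $r=K$, $s=m$, $\nu=\eps$ and $B=\sqrt K(\bar H-A)$. Each of the other observations adds at most
\[
\frac12\log(1+x_i)\le\frac{\log(1+m)}{2m}\,x_i
\]
to the mutual information with $W$. By \eqref{eq:A}, \eqref{eq:V} and \eqref{eq:x}, and because $m\le K$,
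\begin{equation}\label{eq:second}
I(L;W|X,T)\le\log(1+m)\Big(\frac{24nq}{\eps K^{1/4}}+\frac{nq}{4\eps m}+\frac{nq}{m}\Big)
\le\frac{25\,Knq\log(1+m)}{\eps m^{5/4}} .
\end{equation}
Add \eqref{eq:first} and \eqref{eq:second}, and use $q\le Q$ and $\log(1+m)>1$.
\end{proof}

\subsection{Two Competing Bounds}

\emph{The bound with side information.} Because $Y=L+W$,
\begin{align*}
I(X;Y)&\le I(X;T)+I(X;W|T)+I(X;L|W,T)\\
&\le I(X;T)+I(X;W|T)+I(X;L|T)+I(L;W|X,T)\\
&\le I(X;T)+I(X;L|T)+n\Delta .
\end{align*}
The pair $T$ is equivalent to one observation of $X$ in noise of variance $1/(16m)$. Hence $I(X;T)\le\frac n2\log(1+16mP)$. Let $\Sigma$ be the conditional covariance of $X$ given $T$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Comparison with a linear estimator gives
\[
\E\sum_i\lambda_i\le nP',\qquad P'=\frac{P}{1+16mP}.
\]

Given $T$, the vector $L$ is $KAX$ plus independent Gaussian noise of covariance $KAA\tp+(1-\eps)I_n$. So $I(X;L|T)\le\frac12\E\log\det(I_n+\Sigma M)$, where
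\[
M=K^2A\tp\big(KAA\tp+(1-\eps)I_n\big)^{-1}A
\]
has the eigenvalues $Kx_i/(1+x_i)$. By Horn's inequality \cite[Section~3.3]{HJ}, for positive semidefinite $\Sigma$ and $M$ the determinant $\det(I_n+\Sigma M)$ is at most $\prod_i(1+\lambda_i\mu_i)$, where the eigenvalues $\mu_i$ of $M$ are also in decreasing order.

Let $(\lambda,x)$ be the random pair $(\lambda_i,x_i)$, with $i$ uniform and independent of $T$. Then $\E\lambda\le P'$, $\E x\le q/(1-\eps)$, and
\begin{equation}\label{eq:boundA}
\frac1nI(X;Y)\le\frac12\log(1+16mP)+\frac12\E\log\Big(1+\frac{K\lambda x}{1+x}\Big)+\Delta .
\end{equation}

\emph{The bound without side information.} The relay signals are independent given $X$. Therefore
\[
\|Y\|^2=n+nq+\Big\|\sum_j\E[X_j|X]\Big\|^2\le n\big(1+q+K(Q-q)\big).
\]
By Lemma~\ref{lm:neg},
\[
h(Y|X)\ge h(L|X,T,W)\ge h(L|X,T)-n\Delta,
\]
and $h(L|X,T)=\frac n2\log(2\pi e(1-\eps))+\frac n2\E\log(1+x)$. Hence
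\begin{equation}\label{eq:boundB}
\frac1nI(X;Y)\le\frac12\log\frac{1+q+K(Q-q)}{1-\eps}-\frac12\E\log(1+x)+\Delta .
\end{equation}

\subsection{Concluding the Proof of Theorem \ref{thm:upper}}

\emph{Proof of \eqref{eq:U1}.} Since $1+\lambda+x\le(1+\lambda)(1+x)$,
\[
\frac12\log\Big(1+\frac{K\lambda x}{1+x}\Big)\le\Ru(\lambda,x)+\frac\lambda2 .
\]
By Jensen's inequality and the monotonicity and concavity of $\Rb$,
\[
\E\Ru(\lambda,x)\le\Rb\Big(\frac{P}{1-\eps},\frac{Q}{1-\eps}\Big)\le\frac{\Rb(P,Q)}{1-\eps}.
\]
The remaining terms of \eqref{eq:boundA} add up to at most $8mP+P/2+\Delta$. This proves \eqref{eq:U1}.

\emph{Proof of \eqref{eq:U2}.} Put $\kappa=(1+16mP)/\eps$. For $\mu\ge0$ we have
\[
1+\lambda\mu\le(\eps+\lambda/P')(1/\eps+P'\mu),
\]
and $\E\log(\eps+\lambda/P')\le\log(1+\eps)$. Define $y$ by $\log(1+y)=\E\log(1+x)$, so that $y\le\E x\le q/(1-\eps)$. The function $u\mapsto\log(\kappa+KP(1-e^{-u}))$ is concave on $[0,\infty)$, as in the Gaussian CEO problem \cite{Oo}. Thus \eqref{eq:boundA} gives
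\begin{equation}\label{eq:boundA2}
\frac1nI(X;Y)\le\frac12\log\Big(\kappa+\frac{KPy}{1+y}\Big)+\frac12\log(1+\eps)+\Delta .
\end{equation}

We compare $y$ with the value $y_0=Q/(1+P)$ of the uncoded scheme, for which $KPy_0/(1+y_0)=S$.

If $y\le y_0/(1-\eps)$, then $KPy/(1+y)\le S/(1-\eps)$. By \eqref{eq:boundA2},
\[
\frac1nI(X;Y)\le\frac12\log(\kappa+S)+\frac12\log\frac{1+\eps}{1-\eps}+\Delta .
\]

If $y>y_0/(1-\eps)$, then $q>y_0$ and $y>y_0$. Hence $1+q+K(Q-q)\le1+y_0+KPy_0$. By \eqref{eq:boundB},
\[
\frac1nI(X;Y)\le\frac12\log(1+S)+\frac12\log\frac1{1-\eps}+\Delta .
\]
Since $\kappa\ge1$ and $\frac12\log\frac{1+\eps}{1-\eps}\le2\eps$, both cases give \eqref{eq:U2}. \qed

\subsection{Proof of Lemma \ref{lm:sum}}\label{sec:pf-sum}

The proof borrows two devices. One is the orthogonality of the contributions of the individual summands, as in the entropic central limit theorem \cite{JB}. The other is conditioning on a weak Gaussian observation, as in stochastic localization \cite{Eldan}.

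By scaling and centering we may assume that $\nu=1$ and $\E\xi_j=0$.

\emph{Step 1.} We show that $\psi=\E[\zeta|W]$ satisfies
\begin{equation}\label{eq:pred}
\|\psi\|^2\le10\,r^{-1/4}\mathcal V+2|B|^2 .
\end{equation}
The vector $\psi$ has mean zero and covariance at most $I_n$. So the matrix $\Gamma=\E[\psi Z\tp]$ has operator norm at most one, and $|\Gamma|\le\|\psi\|$.

Let $\sigma=r^{-1/4}$ and write $Z=\sigma Z'+\sqrt{1-\sigma^2}\,Z''$ with $Z',Z''$ independent and standard. Put
\[
O_j=\xi_j+\sigma Z',\qquad \hat Z_j=\E[Z_j|O_j].
\]
The Gaussian rate-distortion function and the capacity of the Gaussian channel give
\begin{equation}\label{eq:hatZ}
\|\hat Z_j\|^2\le2I(Z_j;O_j)\le\|\xi_j\|^2/\sigma^2 .
\end{equation}
The difference $W-O_j$ is independent of $(Z_j,O_j)$, and $\hat Z_j$ is a function of $(Z_j,Z')$. Therefore
\[
\E\ip{Z_j}{\psi}=\E\ip{\hat Z_j}{\psi}=\E\ip{\hat Z_j}{\E[\psi|Z_j,Z']} .
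\]

Let $\psi_j=\E[\psi|Z_j]$ and $\Gamma_j=\E[\psi Z\tp|Z_j]-\Gamma$. The $2r$ vectors $\psi_j$ and $\Gamma_jZ$ are projections of $\psi$ onto mutually orthogonal subspaces. So the numbers $a_j=(\|\psi_j\|^2+\|\Gamma_j\|^2)^{1/2}$ satisfy $\sum_ja_j^2\le\|\psi\|^2$. Expanding $\E[\psi|Z_j,Z]$ in Hermite polynomials of $Z$ and using \eqref{eq:binom},
\[
\E[\psi|Z_j,Z']=\psi_j+\sigma\Gamma_jZ'+\sigma\Gamma Z'+\eta_j,\qquad \|\eta_j\|\le\sigma^2\|\psi\| .
\]
For the third term we use $\sigma Z'=O_j-\xi_j$ and $\E\ip{\hat Z_j}{\Gamma O_j}=\E\ip{Z_j}{\Gamma O_j}=\E\ip{Z_j}{\Gamma\xi_j}$. This gives
\[
\E\ip{\hat Z_j}{\sigma\Gamma Z'}\le\operatorname{tr}\big(\Gamma\,\E[\xi_jZ_j\tp]\big)+\|\hat Z_j\|\,\|\xi_j\| .
\]
Altogether,
\[
\E\ip{Z_j}{\psi}\le\|\hat Z_j\|\big(a_j+\sigma^2\|\psi\|+\|\xi_j\|\big)+\operatorname{tr}\big(\Gamma\,\E[\xi_jZ_j\tp]\big).
\]
Sum over $j$, divide by $\sqrt r$, and use \eqref{eq:hatZ} and the Cauchy--Schwarz inequality:
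\begin{align*}
\|\psi\|^2=\E\ip{\zeta}{\psi}
&\le\Big(\frac{\sqrt{\mathcal V}}{\sigma\sqrt r}+\sigma\sqrt{\mathcal V}+|B|\Big)\|\psi\|+\frac{\mathcal V}{\sigma\sqrt r}\\
&=\big(2r^{-1/4}\sqrt{\mathcal V}+|B|\big)\|\psi\|+r^{-1/4}\mathcal V .
\end{align*}
An inequality $u^2\le c_1u+c_2$ implies $u^2\le c_1^2+2c_2$, and \eqref{eq:pred} follows.

\emph{Step 2.} The I-MMSE identity \cite{GSV} states that the derivative of $I(\zeta;\zeta_u)$ in $u$ is half the minimum mean-square error in estimating $\zeta$ from $\zeta_u$. We apply it with and without conditioning on $W$:
\begin{equation}\label{eq:immse}
I(\zeta_s;W)=I(\zeta;\zeta_s)-I(\zeta;\zeta_s|W)=\frac12\int_0^s\big\|\E[\zeta|\zeta_u,W]-\E[\zeta|\zeta_u]\big\|^2\,du .
\end{equation}

Fix $u$, and write $Z^*=r^{-1/2}\sum_jZ_j^*$ with independent standard $Z_j^*$. Put
\[
U_j=\sqrt u\,Z_j+Z_j^*,\qquad Z_j^\perp=\frac{Z_j-\sqrt u\,Z_j^*}{\sqrt{1+u}},\qquad \zeta^\perp=\frac1{\sqrt r}\sum_jZ_j^\perp .
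\]
The $Z_j^\perp$ are independent, standard, and independent of $U=(U_1,\dots,U_r)$. Also, $\zeta_u$ is a function of $U$, and $\zeta-\E[\zeta|\zeta_u]=\zeta^\perp/\sqrt{1+u}$. So the integrand in \eqref{eq:immse} is at most $\|\E[\zeta^\perp|U,W]\|^2/(1+u)$.

Given $U$, each $\xi_j$ is a function of $Z_j^\perp$, and Step~1 applies. The conditional value of $\mathcal V$ has mean at most $\mathcal V$. The conditional value of $B$ is
\[
B(U)=r^{-1/2}\sum_j\E[\xi_jZ_j^{\perp\mathsf T}|U_j].
\]
Its terms are independent, the $j$th has second moment at most $\|\xi_j\|^2/r$, and $\E B(U)=B/\sqrt{1+u}$. Hence $\|B(U)\|^2\le|B|^2+\mathcal V/r$. By \eqref{eq:pred}, the integrand is at most $(12r^{-1/4}\mathcal V+2|B|^2)/(1+u)$. Integrating proves the lemma. \qed

\subsection{Proof of Lemma \ref{lm:rhc}}\label{sec:pf-rhc}

We use reverse hypercontractivity, which Liu and \"Ozg\"ur \cite{LO} brought to relay converses. For a positive function $F$ let $F^\rho(z)=\E F(\rho z+\sqrt{1-\rho^2}\,Z'')$, with $Z''$ standard and $0<\rho<1$. Borell's inequality \cite{Borell}, with exponents $0$ and $1-\rho^2$, states that
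\[
\E\log F^\rho(Z')\ge\frac1{1-\rho^2}\log\E\big[F(Z)^{1-\rho^2}\big].
\]
If $\E F(Z)=1$, Jensen's inequality under the density $F$ gives $\log\E[F^{1-\rho^2}]\ge-\rho^2\,\E[F\log F]$. Therefore, if $\rho^2\le\frac12$,
\begin{equation}\label{eq:borell}
-\E\log F^\rho(Z')\le\E[F(Z)\log F(Z)].
\end{equation}

Let $\rho^2=\delta/\tau\le\frac12$, and define the densities
\[
p_0(w|x)=\E\,p(w|x+\sqrt\tau Z),\qquad p_1(w|t)=\E\,p(w|t+\sqrt{\tau-\delta}\,Z'').
\]
Since $W$ and $T$ are independent given $X$,
\[
I(X;W|T)\le\E\log\frac{p_0(W|X)}{p_1(W|T)} .
\]
For fixed $(x,w)$ take $F(z)=p(w|x+\sqrt\tau z)/p_0(w|x)$. Then $\E F(Z)=1$ and $F^\rho(z')=p_1(w|x+\sqrt\delta z')/p_0(w|x)$. The vector $Z'$ is independent of $(X,W)$. Averaging \eqref{eq:borell} over $(X,W)$ thus bounds the last display by $I(Z;W|X)=I(V;W|X)$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

By Remark~\ref{rmk:ts} we need only upper bounds on $C$. Passing to subsequences, we may assume that $P$, $Q/(1+P)$, $KPQ$ and $Q/(KP)$ all converge in $[0,\infty]$.

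\emph{Case 1: $Q/(1+P)\to\infty$, or $P\to\infty$ and $Q/(1+P)\to0$.} Here $S=\omega KP$ or $S=\omega KQ$, respectively, where $\omega\le1$ and $\omega\to1$. For $u\ge0$,
\[
\log(1+\omega u)\ge\omega\log(1+u),\qquad \log(1+\omega u)\ge\log(1+u)+\log\omega .
\]
So \eqref{eq:cuts} gives $C/\Ru\to1$ and $C-\Ru\to0$.

In the remaining cases $Q=O(1+P)$, and either $P=O(1)$, or $P\to\infty$ and $P=O(Q)$.

\emph{Case 2: $KPQ\to\infty$.} Put $v=KQ$. Then $v\to\infty$ and $Pv/(1+P)=O(S)$, so $S\to\infty$. Moreover $1+P=O(v^{1/6})$. This is clear for bounded $P$, and otherwise $P^6\le KP=O(v)$.

Choose $m=\lceil v^{9/11}\rceil$ and $\eps=\max\{S^{-1/2},v^{-1/100}\}$. Then $m(1+P)/v=O(v^{-1/66})$. Consequently
\[
\frac mK=\frac{mQ}{v}\to0,\qquad \frac{1+16mP}{\eps S}\to0,\qquad \Delta=O\big(v^{-1/44+1/100}\log v\big)\to0 .
\]
Thus \eqref{eq:U2} applies and gives $C\le\Ru+o(1)$. Since $\Ru\to\infty$, the ratio also tends to one.

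In the last two cases $t=\sqrt{KPQ}$ is bounded. By \eqref{eq:Phi} so is $\Rb$, and it suffices to show that $C/\Rb\to1$. Put $\theta=\sqrt{P/(KQ)}$. Then $\theta\to0$, $P=\theta t\to0$, $KQ=t/\theta$, and $Q=O(1)$.

\emph{Case 3: $t$ is bounded and $Q/(KP)\to\infty$.} Here $KP/t=t/Q\to0$, so $t\to0$ and $P/Q\to0$. Taking $d=t$ in \eqref{eq:bursty},
\[
\Rb\ge\frac t2\log\Big(1+\frac{KP}{t}\cdot\frac{Q}{t+P+Q}\Big)=(1-o(1))\frac{KP}{2}.
\]
By \eqref{eq:cuts}, $C\le KP/2$.

\emph{Case 4: $t$ is bounded and $Q=O(KP)$.} Here $Q=O(t)$ and $1/\theta=O(K)$. With $d=\min\{1,t\}$, the SNR in \eqref{eq:bursty} is bounded away from zero. Hence $t=O(\Rb)$.

Choose $m=\lceil\theta^{-8/9}\rceil$ and $\eps=\theta^{1/18}$. For large $K$ we have $2\le m\le K$ and $\eps\le\frac12$, and
\[
mP=O(\theta^{1/9}t),\qquad \Delta=O\big(\theta^{1/18}\log(1/\theta)\,t\big).
\]
Both are $o(\Rb)$, so \eqref{eq:U1} gives $C\le(1+o(1))\Rb$. \qed

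\end{document}
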